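# A short proof that the uniform attractor of a random-refuge predator–prey model is its control kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruzado-Quispe, López-de-la-Cruz and Seminario-Huertas proved that, for a predator–prey model with bounded random refuge, the smallest closed set attracting uniformly in the noise is the kernel of an associated control system. We give a short, self-contained proof. We eliminate the control from the equations, after which attraction follows from one intersection of nested compact sets. Minimality follows from Gronwall's inequality and an orthogonality argument in $L^2$. We also give short proofs of their comparisons between this set and the pullback attractor, with two small improvements.

## 1. The theorem

Fix positive constants $\alpha,k,\beta,a,c,\gamma,\kappa,\sigma,\varepsilon$ and a band $J=[u_-,u_+]=[p-\varepsilon,p+\varepsilon]\subset(0,1)$. A *control* is a measurable function $u:\mathbb R\to J$. On $Z=[0,\infty)^2$ consider

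$$
\dot x=\alpha x\Bigl(1-\frac xk\Bigr)-\frac1cF(x,u)\,y,\qquad
\dot y=\bigl(F(x,u)-\gamma\bigr)y,\qquad
F(x,u)=\frac{c\beta ux}{1+aux}. \tag{1}
$$

Solutions $v=(x,y)$ are locally absolutely continuous and satisfy (1) almost everywhere. Write $S_u(t,s)$ for the solution map from time $s$ to time $t\ge s$. A solution defined on all of $\mathbb R$ is *complete*. The *kernel* is

$$
\mathcal K=\{v(0): v\text{ is a bounded complete solution for some control}\}.
$$

Let $\omega$ be a two-sided Brownian path. The random refuge is the control

$$
u_\omega(t)=\psi(z_\omega(t)),\qquad \psi(z)=p+\frac{2\varepsilon}{\pi}\arctan z,\qquad
z_\omega(t)=\sigma\int_{-\infty}^te^{-\kappa(t-s)}\,d\omega(s).
$$

Let $\Omega_0$ be any set of full measure on which the Ornstein–Uhlenbeck path $z_\omega$ is defined and continuous, and put $S_\omega=S_{u_\omega}$. A closed set $C\subset Z$ is *uniformly attracting* if, for every bounded $B\subset Z$,

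$$
\sup_{\omega\in\Omega_0}\ \sup_{q\in B}\ \operatorname{dist}\bigl(S_\omega(t,0)q,C\bigr)\longrightarrow0\qquad(t\to\infty).
$$

**Theorem 1** ([1, Theorems 4.6 and 4.9, Corollaries 4.10 and 4.12]). *The kernel $\mathcal K$ is nonempty and compact, and the following hold.*

1. *For every bounded $B\subset Z$, $\ \sup_u\sup_{q\in B}\operatorname{dist}(S_u(t,0)q,\mathcal K)\to0$ as $t\to\infty$, where $u$ ranges over all controls.*
2. *For every $t\ge0$, $\ \mathcal K=\bigcup_uS_u(t,0)\mathcal K=\overline{\bigcup_{\omega\in\Omega_0}S_\omega(t,0)\mathcal K}$.*
3. *There is a smallest uniformly attracting set $\mathcal U$, and $\mathcal U=\mathcal K$.*

### Previous work and what is new

The only proof of Theorem 1 that I know is the one in [1]. It first constructs $\mathcal U$ from an absorbing set. It then passes to a second control system, affine in a new control that depends on the trajectory, and proves that solutions of this system depend continuously on the control in the weak-∗ topology. The inclusion $\mathcal U\subset\mathcal K$ uses a diagonal extraction of both paths and controls, through the Arzelà–Ascoli and Banach–Alaoglu theorems. The reverse inclusion moves to the affine system and back, and then uses a shadowing lemma based on the support theorem for Wiener measure.

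Parts of that argument can be delegated to the general theories of uniform attractors [2] or differential inclusions [3], but this moves the work into the cited theorems. The proof below removes the following steps.

- **The auxiliary system and the weak topology.** Trajectories are characterised by integral conditions in which the control does not appear (Lemma 1). These conditions are visibly closed under uniform limits, so no compactness of controls is needed.
- **The construction of $\mathcal U$.** One intersection of nested compact sets shows that $\mathcal K$ is compact and attracting. It needs invariant regions but no absorption times.
- **Uniform shadowing and the support theorem.** Approximation of controls in $L^1$ suffices, and we prove it directly (Lemma 2).

Apart from basic facts about differential equations, integration and Gaussian variables, the only tool is the Arzelà–Ascoli theorem. Section 2 is the entire proof. Section 3 treats the comparison with the pullback attractor.

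Several underlying ideas are known. The biomass estimate and the plan of approximating controls by noise paths are in [1]. Passing to a dense family of controls is standard; see [4, Proposition 15]. Lemma 1 is an elementary scalar case of Filippov's closure and selection principles [3]. That the support of a centred Gaussian measure is a linear subspace is classical [5]. None of these results is assumed below.

## 2. Proof of Theorem 1

### Invariant regions

Each equation in (1) has its own unknown as a factor, so each coordinate of a solution is either always zero or always positive. The total biomass $w=x+y/c$ obeys an equation without the control:

$$
\dot w=h(v):=\alpha x(1-x/k)-\gamma y/c .
$$

Put $\nu=\min\{\alpha,\gamma\}$ and $\Lambda=k(\alpha+\nu)^2/(4\alpha\nu)$. Then

$$
\dot x\le\alpha x(1-x/k)\le\alpha(k-x),\qquad
\dot w+\nu w\le(\alpha+\nu)x-\alpha x^2/k\le\nu\Lambda .
$$

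Thus $e^{\alpha t}(x-k)$ and $e^{\nu t}(w-\Lambda)$ are nonincreasing. It follows that the compact convex sets

$$
Q_r=\{(x,y)\in Z:\ x\le k+r,\ w\le\Lambda+r\},\qquad r\ge0,
$$

are forward invariant under every control. Every bounded set lies in some $Q_r$, so solutions exist for all future time. Every bounded complete solution lies in $Q_0$, because the two nonincreasing functions then tend to $0$ as $t\to-\infty$.

The right side of (1) is Lipschitz on $Q_0\times J$, say with constant $L$. For $q,q'\in Q_0$, Gronwall's inequality gives

$$
|S_u(t,0)q-S_{u'}(t,0)q'|\le e^{Lt}\bigl(|q-q'|+L\|u-u'\|_{L^1(0,t)}\bigr). \tag{2}
$$

### Eliminating the control

For $b\in J$ put $g(v,b)=(F(x,b)-\gamma)y$. This function is continuous, and it is nondecreasing in $b$. System (1) is equivalent to $\dot w=h(v)$, $\dot y=g(v,u)$.

**Lemma 1.** *A Lipschitz path $v$ from an interval into $Z$ solves (1) for some control if and only if, for all $s<t$ in the interval,*

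$$
w(t)-w(s)=\int_s^th(v),\qquad
\int_s^tg(v,u_-)\le y(t)-y(s)\le\int_s^tg(v,u_+). \tag{3}
$$

*Proof.* Necessity follows by integration. Conversely, at every time when $v$ is differentiable, (3) gives $\dot w=h(v)$ and $g(v,u_-)\le\dot y\le g(v,u_+)$. At such a time let $u(t)$ be the least $b\in J$ with $g(v(t),b)=\dot y(t)$, which exists by the intermediate value theorem. This function is measurable, since for $b\in J$ we have $u(t)\le b$ exactly when $\dot y(t)\le g(v(t),b)$. Put $u=p$ at all other times. Then (1) holds almost everywhere on the interval. ∎

**Proof of compactness and of part 1.** Choose $r$ with $B\subset Q_r$, and let $M$ bound the norm of the right side of (1) on $Q_r\times J$. By Arzelà–Ascoli, the set $X$ of $M$-Lipschitz paths $\mathbb R\to Q_r$ is compact for locally uniform convergence.

For $T\ge0$ let $X_T\subset X$ consist of the paths satisfying (3) whenever $-T\le s<t$. These sets are closed, and they decrease as $T$ grows. By Lemma 1, their intersection is the set of all bounded complete solutions. Its image $\mathcal K$ under $v\mapsto v(0)$ is therefore compact, and it contains the origin.

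Let $O$ be an open neighbourhood of $\mathcal K$. The compact sets

$$
\{v\in X_T:\ v(0)\notin O\}
$$

decrease and have empty intersection, so they are empty for all large $T$. Every point $S_u(T,0)q$ with $q\in Q_r$ equals $v(0)$ for some $v\in X_T$: shift the solution so that it starts at time $-T$, and extend it by the constant $q$ before that time. Hence, for all large $T$, we have $S_u(T,0)Q_r\subset O$ for every control $u$. ∎

### The noise approximates every control

A *past event* is an event determined, up to a null set, by $\omega|_{(-\infty,0]}$. Theorem 1 needs the next lemma only for the sure event. The general case costs nothing more and is used in Section 3.

**Lemma 2.** *Let $u$ be a control, let $T,\delta>0$, and let $E$ be a past event of positive probability. Then*

$$
\mathbb P\bigl(E\cap\{\|u_\omega-u\|_{L^1(0,T)}<\delta\}\bigr)>0 .
$$

*Proof.* On $[0,T]$ write

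$$
z_\omega(t)=e^{-\kappa t}z_\omega(0)+N(t),\qquad N(t)=\sigma\int_0^te^{-\kappa(t-s)}\,d\omega(s).
$$

Here $N$ is a centred Gaussian element of $H=L^2(0,T)$, independent of the past. Let $\Sigma$ be the support of its law. It is closed, and $N\in\Sigma$ almost surely because $H$ is separable. We claim that $\Sigma=H$.

If $N'$ is an independent copy of $N$, then $N\cos\tau+N'\sin\tau$ has the law of $N$. Hence $\xi\cos\tau+\eta\sin\tau\in\Sigma$ for all $\xi,\eta\in\Sigma$ and all $\tau$. Taking $\xi=\eta$ shows that $\Sigma$ is stable under multiplication by numbers in $[-\sqrt2,\sqrt2]$, and so, by iteration, by all reals. Taking $\tau=\pi/4$ then gives stability under addition. Thus $\Sigma$ is a closed linear subspace.

If $f\perp\Sigma$, the Itô isometry and Fubini's theorem give

$$
0=\mathbb E\langle f,N\rangle^2=\sigma^2\int_0^Te^{2\kappa s}\Bigl(\int_s^Te^{-\kappa t}f(t)\,dt\Bigr)^2ds .
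$$

The inner integral therefore vanishes identically, and differentiating it gives $f=0$. This proves the claim.

The set $G=\{\zeta\in H:\|\psi\circ\zeta-u\|_{L^1(0,T)}<\delta\}$ is open, since $\psi$ is Lipschitz. It is nonempty, since it contains the bounded function $\psi^{-1}\bigl(p+(1-\frac1n)(u-p)\bigr)$ for large $n$. Given the past, the probability that $z_\omega\in G$ is the probability that $N$ lies in a translate of $G$. This is positive by the claim. Integrate over $E$. ∎

**Proof of parts 2 and 3.** Controls can be shifted and concatenated, and $Q_0$ is forward invariant. Hence $S_u(t,0)\mathcal K\subset\mathcal K$. Conversely, if $q=v(0)$ for a bounded complete solution $v$, then $q'=v(-t)$ lies in $\mathcal K$, and $q=S_u(t,0)q'$ for a shifted control $u$. By Lemma 2 and (2), $q$ is a limit of points $S_\omega(t,0)q'$ with $\omega\in\Omega_0$. Since $\mathcal K$ is closed, part 2 follows.

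By part 1, $\mathcal K$ is uniformly attracting. If $C$ is any uniformly attracting set and $q\in\mathcal K$, then part 2 gives

$$
\operatorname{dist}(q,C)\le\sup_{\omega\in\Omega_0}\ \sup_{q'\in\mathcal K}\operatorname{dist}\bigl(S_\omega(t,0)q',C\bigr)\longrightarrow0 .
$$

So $\mathcal K\subset C$, and Theorem 1 is proved. ∎

In [1], $\mathcal U$ is introduced by the formula $\bigcap_{T\ge0}\overline{\bigcup_{t\ge T,\ \omega\in\Omega_0}S_\omega(t,0)Q_1}$. This set is contained in $\mathcal K$ by part 1 and contains $\mathcal K$ by part 2, so the two definitions agree.

## 3. Comparison with the pullback attractor

Let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ be the Wiener shift, which preserves $\mathbb P$ and is ergodic. Define the invasion exponents

$$
\ell(b)=F(k,b)-\gamma,\qquad \lambda_+=\ell(u_+),\qquad\lambda=\mathbb E\,\ell(u_\omega(0)).
$$

As in [1], we now take $\Omega_0$ to be $\theta$-invariant and such that, for $\omega\in\Omega_0$, we have $u_{\theta_s\omega}=u_\omega(s+\cdot)$ and

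$$
\frac1t\int_0^t\ell(u_\omega(s))\,ds\longrightarrow\lambda\qquad(t\to\pm\infty). \tag{4}
$$

Birkhoff's theorem allows this choice.

Let $\mathcal A(\omega)\subset\mathcal K$ be the set of values at time $0$ of the bounded complete solutions for the control $u_\omega$. We check that this is the pullback attractor. By definition, $S_\omega(t,0)\mathcal A(\omega)=\mathcal A(\theta_t\omega)$. Repeat the proof of part 1 with $X_T$ the set of paths in $X$ solving (1) on $[-T,\infty)$ for the single control $u_\omega$. This set is closed, by the integral form of (1). We find that $\mathcal A(\omega)$ is compact, and that the sets $S_\omega(0,-T)Q_r$ decrease to it and eventually lie in any neighbourhood of it. In particular,

$$
\operatorname{dist}(q,\mathcal A(\omega))=\lim_{n\to\infty}\operatorname{dist}\bigl(q,S_\omega(0,-n)Q_0\bigr).
$$

By (2), the $n$th term is a continuous function of $u_\omega\in L^1(-n,0)$. So $\{\operatorname{dist}(q,\mathcal A(\omega))<\delta\}$ is a past event.

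The *essential closure* of the fibres is

$$
\mathcal D=\bigl\{q:\ \mathbb P\bigl(\operatorname{dist}(q,\mathcal A(\omega))<\delta\bigr)>0\text{ for all }\delta>0\bigr\}.
$$

Its complement is a union of open balls that $\mathcal A(\omega)$ almost surely misses, and countably many of these balls suffice. Thus $\mathcal D$ is the smallest closed set containing almost every fibre.

Put $I=[0,k]\times\{0\}$ and $Z^\circ=(0,\infty)^2$. On $y=0$ the system is logistic, so $I\subset\mathcal A(\omega)$. Hence

$$
I\subset\mathcal D\subset\mathcal K\subset Q_0 .
$$

If $\ell(b)>0$, the constant control $b$ has exactly one equilibrium $e_b$ in $Z^\circ$. It is given by $F(x,b)=\gamma$, which forces $0<x<k$, and $y=c\alpha x(1-x/k)/\gamma$.

**Theorem 2.**

**(a)** *If $\lambda_+\le0$, then $\mathcal K=I$. If $\lambda_+>0$, then $\mathcal K$ contains the point $e_{u_+}\in Z^\circ$.*

**(b)** *Let $\lambda<0$. For every $\omega\in\Omega_0$ we have $\mathcal A(\omega)=I$ and $\sup_{q\in\mathcal K}\operatorname{dist}(S_\omega(t,0)q,I)\to0$. Consequently $\overline{\bigcup_{\omega\in\Omega_0}\mathcal A(\omega)}=\mathcal K$ if and only if $\lambda_+\le0$. If $\lambda_+>0$, then for every $\omega\in\Omega_0$ we have $S_\omega(t,0)\mathcal K\subsetneq\mathcal K$ for all large $t$.*

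**(c)** *For every control $u$ and every $t\ge0$, we have $S_u(t,0)\mathcal D\subset\mathcal D$ and $\mathcal D=\overline{\bigcup_{\omega\in\Omega_0}S_\omega(t,0)\mathcal D}$.*

**(d)** *Let $\lambda>0$. Then $\mathcal A(\omega)$ meets $Z^\circ$ for every $\omega\in\Omega_0$, and so does $\mathcal D$. If $q\in\mathcal D\cap Z^\circ$, $b\in J$ and $\ell(b)>0$, then the forward limit set of $q$ under the constant control $b$ lies in $\mathcal D\cap Z^\circ$. It is either $\{e_b\}$ or a periodic orbit, and in both cases $e_b\in\mathcal D$. The set $\mathcal D$ contains the closure of the set of states reachable from $I$ and these limit sets.*

This contains [1, Theorem 5.5, Corollary 5.6 and Theorem 7.6]. Part (d) is stronger in two respects. In [1] the fibres are shown to meet $Z^\circ$ only on an unidentified subset of $\Omega_0$ of full measure. Also, $e_b\in\mathcal D$ is obtained there only when the limit set is $\{e_b\}$.

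Part (c) uses the independence of past and future, as in [1], but needs no construction of special invariant sets of realisations. In part (d), one linear differential inequality replaces the appeal to four persistence theorems [1, Theorems 6.1–6.4]. The separate quantitative results of [1] on extinction rates, persistence constants and the size of $\lambda$ are neither used nor reproved here.

**Proof of (a).** The second assertion holds because an equilibrium is a bounded complete solution.

Let $\lambda_+\le0$, and take a bounded complete solution for which $y(0)$ is the maximum of $y$ on the compact set $\mathcal K$. Suppose $y(0)>0$. Since $F(x,u)\le F(k,u)\le\gamma$, the function $y$ is nonincreasing. By maximality it is constant on $(-\infty,0]$. There $F(x,u)=\gamma$ almost everywhere, which forces $x\equiv k$ because $F$ is strictly increasing in $x$. But then (1) gives $\dot x=-\gamma y/c<0$, a contradiction. So $\mathcal K\subset Q_0\cap\{y=0\}=I$. ∎

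**Proof of (b).** A solution in $Q_0$ satisfies $y\le c\Lambda$ and $\dot y\le\ell(u_\omega)y$. Therefore

$$
\operatorname{dist}(v(t),I)=y(t)\le c\Lambda\exp\int_s^t\ell(u_\omega)\qquad(s\le t).
$$

Now use (4). Taking $t=0$ and $s\to-\infty$ gives $\mathcal A(\omega)=I$. Taking $s=0$ and $t\to\infty$ gives the convergence to $I$. The remaining assertions follow from (a) and the forward invariance of $\mathcal K$. ∎

**Proof of (c).** Let $q\in\mathcal D$ and $t,\delta>0$. By Lemma 2, with positive probability we have both $\operatorname{dist}(q,\mathcal A(\omega))<\delta$ and $\|u_\omega-u\|_{L^1(0,t)}<\delta$. On this event, (2) gives

$$
\operatorname{dist}\bigl(S_u(t,0)q,\mathcal A(\theta_t\omega)\bigr)\le e^{Lt}(1+L)\delta .
$$

Since $\theta_t$ preserves $\mathbb P$ and $\delta$ is arbitrary, $S_u(t,0)q\in\mathcal D$.

The closed set $\overline{\bigcup_\omega S_\omega(t,0)\mathcal D}$ is therefore contained in $\mathcal D$. It contains $S_\omega(t,0)\mathcal A(\omega)=\mathcal A(\theta_t\omega)$ for almost every $\omega$. So it contains almost every fibre, and hence it contains $\mathcal D$. ∎

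**Proof of (d).** We use an explicit average Lyapunov function, in the spirit of [6, 7]. On $Q_0\cap Z^\circ$ put

$$
V=\frac{e^{\beta y/\gamma}}{x\,y^{\rho}},\qquad \rho=\min\Bigl\{1,\frac{\alpha}{F(k,u_+)}\Bigr\}.
$$

Its sublevel sets are compact subsets of $Z^\circ$. Along a solution,

$$
\frac{\dot V}{V}=\Bigl[\frac{Fy}{cx}-\beta y\Bigr]-\Bigl[\alpha\Bigl(1-\frac xk\Bigr)+\rho F-\rho\gamma\Bigr]+\frac\beta\gamma Fy .
$$

Since $F\le c\beta x$, the first bracket is nonpositive and the last term is at most $c\beta^2xy/\gamma$. Since $x\le k$, we have $F(x,u)\ge(x/k)F(k,u)$. Together with $\alpha\ge\rho F(k,u)$, this shows that the second bracket is at least $\rho\ell(u)$. Finally, $xyV=y^{1-\rho}e^{\beta y/\gamma}$ is bounded on $Q_0\cap Z^\circ$. Hence there is a constant $C_0$ such that, for every control,

$$
\dot V\le-\rho\,\ell(u)\,V+C_0. \tag{5}
$$

*The fibres meet $Z^\circ$.* Fix $q_0\in Q_0\cap Z^\circ$ and $\omega\in\Omega_0$. Integrating (5) gives

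$$
V\bigl(S_\omega(0,-n)q_0\bigr)\le V(q_0)\,e^{-\rho\int_{-n}^0\ell(u_\omega)}+C_0\int_{-\infty}^0e^{-\rho\int_s^0\ell(u_\omega)}\,ds .
$$

By (4) and $\lambda>0$, the right side is bounded in $n$. So the points $S_\omega(0,-n)q_0$ have an accumulation point in $Z^\circ$. It belongs to $\mathcal A(\omega)$ by pullback attraction. Since $\mathcal D$ contains almost every fibre, it too meets $Z^\circ$.

*The limit sets.* Let $q\in\mathcal D\cap Z^\circ$ and $\ell(b)>0$. By (5) with $u\equiv b$, $V$ is bounded on the forward orbit of $q$. By (c) this orbit stays in $\mathcal D$. Its limit set $\Gamma$ is therefore a compact subset of $\mathcal D\cap Z^\circ$.

We use three standard facts about smooth planar flows [8, §7.3]:

- The limit set of a bounded orbit, if it contains at most one equilibrium, is an equilibrium, is a periodic orbit, or contains a homoclinic orbit.
- A limit set meets a transversal segment at most once.
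- A periodic orbit encloses an equilibrium.

The Jacobian at $e_b$ has determinant $(\gamma/c)\,y\,\partial_xF>0$. If its trace is nonzero, $e_b$ is a sink or a source and has no homoclinic orbit. If its trace is zero, the eigenvalues are $\pm i\mu$ with $\mu>0$. In suitable linear coordinates centred at $e_b$, the angular velocity is then $\mu+O(|v-e_b|)$. A nonconstant orbit tending to $e_b$ thus crosses a short transversal ray at infinitely many distinct points, so it cannot lie in $\Gamma$. Hence $\Gamma$ is $\{e_b\}$ or a periodic orbit.

*The equilibrium lies in $\mathcal D$.* Suppose $\Gamma$ is periodic, so that it encloses $e_b$. Follow the solution through $e_b$ backwards from time $0$ under the control $u_\omega$. If it meets $\Gamma$ for some $\omega\in\Omega_0$, then $e_b\in\mathcal D$ by (c). Otherwise, for every $\omega\in\Omega_0$, it stays inside $\Gamma$ and so extends to a bounded complete solution. Then $e_b$ lies in every fibre, and again $e_b\in\mathcal D$.

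The assertion about reachable states follows from (c), since $\mathcal D$ is closed. ∎
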